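# The price of convexity in robust receding horizon control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust model predictive control replaces optimization over all causal feedback policies by a convex program over a restricted class. We determine how much this can cost when the class is affine disturbance feedback. Consider a linear time-varying system with $n$ states, horizon $N$, symmetric constraints, and zonotopic or ellipsoidal disturbances. The worst-case ratio between the disturbance levels tolerated by the best nonlinear policy and by the best affine policy is
$$\Theta\Big(\sqrt{n\,\min\{n,\log N\}}\Big).$$
It never exceeds $\sqrt{2\pi}\,n$, whatever the horizon, the number of inputs and constraints, or the stability of the plant. In $\ell_1$ optimal control with state feedback, the largest advantage of nonlinear over linear controllers is $\Theta(n)$. For arbitrary convex constraints and costs we prove a horizon-free bound $O(n^{3/2})$. This bound extends locally to smooth nonlinear systems, and globally to convex monotone systems.

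## 1. Introduction

Exact min-max control optimizes over all causal policies, and its standard formulation grows exponentially with the horizon [2]. Tube methods solve a small convex program instead, at the price of conservatism.

Lishkova and Cannon [1] give a successive convexification scheme that is locally non-conservative when there are no disturbances. With disturbances they prove recursive feasibility and stability, but they do not compare the scheme with the best feedback policy. Its loss can be exponential in the horizon. For example, let
$$x_{t+1}=0.9Rx_t+w_t,\qquad x_0=0,\qquad w_t\in[-\rho,\rho]^2,$$
where $R$ is rotation by $\pi/4$. Then $|x_t|<15\rho$ for all $t$, while the half-widths of the box tubes of [1] are at least $(0.9\sqrt2)^{t-1}\rho$. Later schemes use richer tube shapes [3, 4], but I know of no a priori bound on their conservatism.

Is there a tractable convex formulation whose loss is bounded for **every** system and **every** horizon? We show that affine disturbance feedback [5, 6] has this property, and we find the order of its loss.

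### Previous results

- **Exact optimality.** Bertsimas, Iancu and Parrilo [7] proved that affine policies are optimal for scalar systems with interval constraints, convex state costs and linear input costs. They also showed that exactness fails under small changes of these hypotheses. Later exactness results require lattice or decomposability structure [8, 9].
- **Approximation.** For two-stage covering problems with $k$ uncertain parameters, affine policies lose a factor of order $\sqrt k$ in cost [10]. Thomä, Walther and Schiffer [11] obtain $O(\sqrt k)$ for multistage covering problems with piecewise affine policies; see also [12]. There $k$ counts the uncertain parameters of all stages, and the sign assumptions exclude two-sided state and input bounds. The static problem of zonotope containment is treated in [13].
- **Constrained control.** For general systems, suboptimality bounds have been computed instance by instance [14, 15].
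- **$\ell_1$ control.** Smooth nonlinear controllers do not improve on linear ones [16], while general nonlinear controllers can [17]. I know of no earlier bound on the improvement in terms of the state dimension.

To my knowledge, no horizon-independent bound was known for general constrained systems with $n\ge2$.

## 2. Results

Consider
$$x_{t+1}=A_tx_t+B_tu_t+a_t+w_t,\qquad 0\le t<N,\tag{1}$$
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, and $x_0$ given. Put $z_t=(x_t,u_t)$ for $t<N$, and $z_N=x_N$. The constraints are $z_t\in Z_t$, where each $Z_t$ is compact and convex.

Each disturbance set is a finite sum of centred, possibly degenerate, ellipsoids:
$$W_t=\Big\{\sum_{j:\,t(j)=t}G_jv_j:\ |v_j|\le1\Big\}.\tag{2}$$
Here $|\cdot|$ is the Euclidean norm, and $t(j)$ is the time at which block $j$ acts. Boxes, zonotopes and ellipsoids have this form.

A *policy* chooses $u_t$ as an arbitrary function of $w_0,\dots,w_{t-1}$, or equivalently of the state history. It is *affine* if these functions are affine. It is *$\rho$-safe* if all constraints hold whenever $w_t\in\rho W_t$ for all $t$.

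Let $\rho^*$ be the supremum of the $\rho$ for which a $\rho$-safe policy exists. Let $\rho^{\rm aff}$ be the same supremum over affine policies. Computing $\rho^{\rm aff}$ is a convex problem. For polytopic constraints and zonotopic disturbances it is a linear program of polynomial size [5, 6].

Call the problem *symmetric* if $x_0=0$, $a_t=0$ and $Z_t=-Z_t$. Define
$$\kappa(n,N)=\min\Big\{2n,\ \sqrt{2n(1+\ln 2N)}\Big\},\qquad \Gamma(n,N)=\sqrt{\pi/2}\;\kappa(n,N)\le\sqrt{2\pi}\,n .$$

**Theorem 1 (upper bounds).** If some policy is $1$-safe, then some affine policy is $(1/\gamma)$-safe, where

- (a) $\gamma=\Gamma(n,N)$ for symmetric problems;
- (b) $\gamma=\sqrt n\,\Gamma(n,N)$ for all problems;
- (c) $\gamma=(1+\sqrt{2\ln M})\,\Gamma(n,N)$ if the $Z_t$ are polytopes given by $M$ inequalities in total.

Hence $\rho^{\rm aff}\le\rho^*\le\gamma\rho^{\rm aff}$. Parts (a) and (b) also hold for $N=\infty$, with $\Gamma=\sqrt{2\pi}\,n$.

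**Theorem 2 (lower bounds).**

- (a) For all $n\ge1$ and $N\ge2$ there is a symmetric problem with box constraints and zonotopic disturbances such that
$$\rho^*/\rho^{\rm aff}\ge\tfrac1{63}\sqrt{n\min\{n,\lfloor\log_2N\rfloor\}}.$$
- (b) There is an absolute constant $c>0$ such that, for all $n\ge2$, some time-invariant symmetric problem with $N=\infty$, box constraints and a scalar disturbance has $\rho^*/\rho^{\rm aff}\ge cn$.
- (c) For all $n$ there is a nonsymmetric problem with $N=2$ and $\rho^*/\rho^{\rm aff}\ge n$.

Thus Theorem 1(a) is sharp up to an absolute constant in both $n$ and $N$.

For costs, let $\ell_t$ be finite convex functions and let $N<\infty$. Let $V^*(\rho)$ be the infimum, over $\rho$-safe policies, of the worst-case value of $\sum_{t=0}^N\ell_t(z_t)$ for disturbances in $\rho W_t$. Define $V^{\rm aff}(\rho)$ in the same way over affine policies. Put
$$\gamma_+=\sqrt{n+1}\;\Gamma(n+1,N)\le\sqrt{2\pi}\,(n+1)^{3/2}.$$

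**Corollary 3 (costs).** $V^{\rm aff}(1/\gamma_+)\le V^*(1)\le V^{\rm aff}(1)$.

In receding horizon terms, the convex problem designed for $W_t/\gamma_+$ is feasible at every state where exact min-max control is feasible for $W_t$, and its value is no larger. Any compact convex terminal set is allowed.

**Corollary 4 ($\ell_1$ control).** Let $x_{t+1}=Ax_t+Bu_t+G\omega_t$ with $x_0=0$, and let $C$ have full column rank. Let $g^*$ be the infimum of
$$\sup_{\|\omega\|_\infty\le1}\ \sup_t\|Cz_t\|_\infty$$
over all causal state-feedback controllers. Let $g^{\rm LTI}$ be the infimum over linear time-invariant ones, which may be dynamic. Then $g^{\rm LTI}\le\sqrt{2\pi}\,n\,g^*$, and the order $n$ cannot be improved.

Nonlinear plants are treated in Theorem 10.

**Other disturbance sets.** By John's theorem, a compact convex $W_t$, suitably centred, satisfies $E_t\subseteq W_t\subseteq\eta E_t$ for an ellipsoid $E_t$. Here $\eta=\sqrt n$ if $W_t$ is symmetric, and $\eta=n$ otherwise. So the upper bounds hold for all compact convex disturbance sets with an extra factor $\eta$, and they remain horizon-free.

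## 3. From a nonlinear policy to a linear one

In this section $N<\infty$, $x_0=0$ and $a_t=0$, and there are no constraints. Fix scalar outputs
$$y_i=c_i\cdot z_{t(i)},\qquad i=1,\dots,M.$$
Suprema over $w$ are taken over $\prod_tW_t$. Let $S$ be the infimum of $\sum_i\sup_w|y_i|$ over linear policies.

**Proposition 5.**

- (i) If some policy has $\sum_i\sup_w|y_i|\le1$, then $S\le\Gamma(n,N)$.
- (ii) If some policy has $\sup_w\sum_i|y_i|\le1$, then $S\le\Gamma(n,N)\min\{\sqrt n,\ 1+\sqrt{2\ln M}\}$.

The proof has three steps. A nonlinear policy yields a good linear policy against each Gaussian disturbance (Lemma 9). Minimax turns these into one weighted $H_\infty$ controller, which can be taken to be a static state feedback (Lemmas 7 and 8). The closed loop then has only $n$ states, and this bounds its worst-case gain (Lemma 6).

We use Sion's minimax theorem in the following form: infimum and supremum commute for a continuous convex-concave function on a product of convex sets, one of which is compact.

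### 3.1 A matrix inequality

We consider matrices $T$ with rows $i$ and column blocks $j$, so that each $T_{ij}$ is a row vector. Call $T$ *causal* if $T_{ij}=0$ unless $t(j)<t(i)$. For $1\le s\le N$, the *corner* $T^{(s)}$ is the submatrix with $t(j)<s\le t(i)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

The next lemma is a weighted, time-varying counterpart of the Boyd–Doyle comparison of peak and RMS gains [18].

**Lemma 6.** Let $T$ be causal with $\|T\|\le1$, and let all its corners have rank at most $n$. For all positive probability vectors $\alpha$ and $\beta$,
$$\sum_{i,j}\sqrt{\alpha_i\beta_j}\,|T_{ij}|\le\kappa(n,N).$$

*Proof.* Each corner has nuclear norm at most $n$ and squared Frobenius norm at most $n$.

*The bound $2n$.* Partition $[0,1]$ into intervals $R_i$ of lengths $\alpha_i$, arranged in nondecreasing order of $t(i)$. Partition it also into intervals $C_j$ of lengths $\beta_j$, in nondecreasing order of $t(j)$. For $h\in[0,2]$, let $\lambda_{ij}(h)$ be the length of $\{x\in C_j:h-x\in R_i\}$. Then
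$$\sum_j\lambda_{ij}(h)\le\alpha_i,\qquad\sum_i\lambda_{ij}(h)\le\beta_j,\qquad\int_0^2\lambda_{ij}(h)\,dh=\alpha_i\beta_j.\tag{3}$$

Fix $h$, and call $(i,j)$ *active* if $\lambda_{ij}(h)>0$ and $T_{ij}\ne0$. We claim that any two active pairs $(i,j)$ and $(i',j')$ satisfy $t(j')<t(i)$. This is clear if $t(j')\le t(j)$. Otherwise $C_{j'}$ lies to the right of $C_j$. Since $x\mapsto h-x$ reverses order, $t(i')\le t(i)$, and so $t(j')<t(i')\le t(i)$.

Hence all active pairs lie in a single corner. Define
$$D_{ij}=\frac{\lambda_{ij}(h)}{\sqrt{\alpha_i\beta_j}}\,\frac{T_{ij}}{|T_{ij}|}$$
for active pairs, and $D_{ij}=0$ otherwise. By (3) and Cauchy–Schwarz,
$$|a^\top Db|\le\sum_{i,j}\lambda_{ij}(h)\frac{|a_i|}{\sqrt{\alpha_i}}\frac{|b_j|}{\sqrt{\beta_j}}\le|a|\,|b|.$$
So $\|D\|\le1$. Since $D$ is supported in one corner, the nuclear norm bound gives
$$\sum_{i,j}\frac{\lambda_{ij}(h)}{\sqrt{\alpha_i\beta_j}}|T_{ij}|=\operatorname{tr}(D^\top T)\le n.$$
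Integrating over $h\in[0,2]$ and using (3) gives the bound $2n$.

*The logarithmic bound.* For $1\le s\le N$ put $\nu_s=1/N+\sum_{t(i)=s}\alpha_i$, so that $\sum_s\nu_s\le2$. Put $\nu(i,j)=\sum_{t(j)<s\le t(i)}\nu_s$. Then
$$\sum_{i,j}\nu(i,j)|T_{ij}|^2=\sum_s\nu_s\|T^{(s)}\|_F^2\le2n.$$
For each $j$,
$$\sum_{i:\,t(i)>t(j)}\frac{\alpha_i}{\nu(i,j)}\le\sum_{s>t(j)}\frac{\nu_s}{\nu_{t(j)+1}+\dots+\nu_s}\le1+\ln2N,$$
because the partial sums lie in $[1/N,2]$. Multiply by $\beta_j$, sum over $j$, and apply Cauchy–Schwarz. ∎

### 3.2 Static feedback

For the moment we let $u_t$ be a linear function of the blocks $v_j$ with $t(j)<t$, rather than of the past $w$. Such a law gives $y=Tv$. Let $\mathcal T$ be the affine space of the resulting causal matrices.

For positive probability vectors $\alpha,\beta$, let $T^{\alpha\beta}$ have blocks $T_{ij}/\sqrt{\alpha_i\beta_j}$. The next lemma is standard in $H_\infty$ theory [20]. We prove it because no regularity assumptions are available here.

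**Lemma 7.** If $\|T^{\alpha\beta}\|<b$ for some $T\in\mathcal T$, then some feedback $u_t=K_tx_t$ has a response matrix $\tilde T$ with $\|\tilde T^{\alpha\beta}\|\le b$.

*Proof.* Let $q_t(z)=b^{-2}\sum_{t(i)=t}(c_i\cdot z)^2/\alpha_i$. Stack the vectors $\sqrt{\beta_j}\,v_j$ with $t(j)=t$ into $\hat v_t$, and write $w_t=\hat G_t\hat v_t$. The given law satisfies
$$\sum_tq_t(z_t)\le\vartheta\sum_t|\hat v_t|^2$$
for all $\hat v$, with some $\vartheta<1$. Define $V_N=q_N$ and
$$U_{t+1}(x)=\max_v\big[V_{t+1}(x+\hat G_tv)-|v|^2\big],\qquad V_t(x)=\min_u\big[q_t(x,u)+U_{t+1}(A_tx+B_tu)\big].$$

We show by backward induction that these are finite positive semidefinite quadratic forms and that the extrema are attained. Suppose the recursion is valid down to $V_{t+1}$. Run the given law with $\hat v_s=0$ for $s<t$ and $\hat v_t=v$, so that $x_{t+1}=\hat G_tv$. For $s>t$, let $\hat v_s$ attain the maximum in $U_{s+1}(A_sx_s+B_su_s)$. Then
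$$V_s(x_s)\le q_s(z_s)+V_{s+1}(x_{s+1})-|\hat v_s|^2 .$$
Summing gives
$$V_{t+1}(\hat G_tv)\le\sum_{s>t}q_s(z_s)-\sum_{s>t}|\hat v_s|^2\le\vartheta|v|^2.$$
So the maximization defining $U_{t+1}$ is strictly concave, and $U_{t+1}\ge V_{t+1}$ is a finite quadratic form. The minimum defining $V_t$ is therefore attained at some linear $u=K_tx$. This completes the induction.

Under this feedback, $q_t(z_t)+V_{t+1}(x_{t+1})-|\hat v_t|^2\le V_t(x_t)$ for every $\hat v_t$. Sum over $t$ and use $x_0=0$. ∎

### 3.3 Gaussian disturbances suffice

Let $\mathcal X$ be the compact convex set of matrices $X\succeq0$ whose diagonal blocks satisfy $\operatorname{tr}X_{jj}\le1$. With $T_i$ the $i$th row of $T$, put
$$F(T,X)=\sum_i(T_iXT_i^\top)^{1/2},\qquad b(X)=\inf_{T\in\mathcal T}F(T,X).$$

**Lemma 8.** $S\le\kappa(n,N)\sup_{X\in\mathcal X}b(X)$.

*Proof.* Let $b>\sup_Xb(X)$. The function $F$ is convex in $T$ and concave in $X$. By minimax there is $T\in\mathcal T$ with $\max_XF(T,X)<b$.

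We have $F(T,X)^2=\inf_\alpha\sum_iT_iXT_i^\top/\alpha_i$, with the infimum over positive probability vectors. A second use of minimax gives such an $\alpha$ with
$$\max_{X\in\mathcal X}\operatorname{tr}(QX)<b^2,\qquad\text{where } Q=\sum_iT_i^\top T_i/\alpha_i.$$
This semidefinite program is strictly feasible, and its dual is
$$\min\Big\{\sum_j\delta_j:\operatorname{diag}(\delta_jI)\succeq Q\Big\}.$$
Enlarging the $\delta_j$, we obtain a positive probability vector $\beta$ with $Q\prec b^2\operatorname{diag}(\beta_jI)$. Equivalently, $\|T^{\alpha\beta}\|<b$.

Take the static feedback of Lemma 7. It is a linear policy in $w$. Each corner $\tilde T^{(s)}$ factors through $x_s$, so it has rank at most $n$. Lemma 6, applied to $\tilde T^{\alpha\beta}/b$, gives
$$\sum_i\sup_w|y_i|=\sum_{i,j}|\tilde T_{ij}|\le\kappa(n,N)\,b.\qquad∎$$

### 3.4 Linearizing a nonlinear policy

**Lemma 9.** Let $X\in\mathcal X$.

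- Under hypothesis (i) of Proposition 5, $b(X)\le\sqrt{\pi/2}$.
- Under hypothesis (ii), $b(X)\le\sqrt{\pi/2}\,\min\{\sqrt n,\ 1+\sqrt{2\ln M}\}$.

*Proof.* Let $v$ be a centred Gaussian vector with covariance $X$. Let $H_t\subset L^2$ be the linear span of the coordinates of the $v_j$ with $t(j)<t$, and let $\Pi_t$ be the orthogonal projection onto $H_t$. Then $b(X)$ is the minimum of $\sum_i\|y_i\|_{L^2}$ over all trajectories with
$$u_t\in H_t^m,\qquad w_t=\sum_{t(j)=t}G_jv_j.\tag{4}$$

**Step 1: Gaussian projection.** This step is a causal version of the sign-rounding argument behind the $\pi/2$ theorem [19].

Diagonalize $X_{jj}$ to write $v_j=\sum_k\sqrt{\lambda_k}\,g_ke_k$, with orthonormal $e_k$ and standard Gaussian $g_k$. Put
$$\psi_j=\sum_k\sqrt{\lambda_k}\operatorname{sign}(g_k)\,e_k.$$
Then $|\psi_j|\le1$ and $\Pi_N\psi_j=\sqrt{2/\pi}\,v_j$.

Run the nonlinear policy on the admissible disturbances $\sum_{t(j)=t}G_j\psi_j$. These take finitely many values, so no measurability assumption on the policy is needed. The resulting $z_t$ is a function of the variables in $H_t$. It is therefore independent of the centred Gaussian space $H_N\ominus H_t$, and $\Pi_Nz_t$ has its coordinates in $H_t$.

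Applying $\Pi_N$ to (1) shows that $\sqrt{\pi/2}\,\Pi_Nz$ is a trajectory of the form (4). Thus
$$b(X)\le\sqrt{\pi/2}\sum_i\|\Pi_Ny_i\|_{L^2}.$$
Under (i), the sum is at most $1$.

Under (ii), we have $|y_i|\le1$. For any standard Gaussian $g\in H_N$ and any $\tau\ge0$,
$$\mathbb E[y_ig]\le\tau\,\mathbb E|y_i|+\mathbb E\big[|g|\mathbf 1_{|g|>\tau}\big]\le\tau\,\mathbb E|y_i|+e^{-\tau^2/2}.$$
Taking $\tau=\sqrt{2\ln M}$ bounds the sum by $1+\sqrt{2\ln M}$.

It remains to prove the bound with $\sqrt n$ under (ii).

**Step 2: a dual certificate.** The outputs of the trajectories (4) form an affine subspace of $\bigoplus_iH_{t(i)}$. The number $b(X)$ is its distance from $0$ in the norm $\sum_i\|y_i\|_{L^2}$. By duality there are $\sigma_i\in H_{t(i)}$ with $\|\sigma_i\|_{L^2}\le1$ such that
$$\sum_i\mathbb E[\sigma_iy_i]=b(X)$$
on every trajectory (4).

Put $p_N=\sum_{t(i)=N}\sigma_ic_i$. For $t<N$ define $p_t\in H_t^n$ and $r_t\in H_t^m$ by
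$$\begin{pmatrix}p_t\\r_t\end{pmatrix}=\sum_{t(i)=t}\sigma_ic_i+[A_t\ B_t]^\top\Pi_tp_{t+1}.\tag{5}$$
Pair (5) with $z_t$, take expectations, and sum over $t$:
$$\sum_i\mathbb E[\sigma_iy_i]=\sum_t\mathbb E[r_t\cdot u_t]+\sum_t\mathbb E[p_{t+1}\cdot w_t].$$
The left side does not depend on $u$, so $r_t=0$ for all $t$. With $P_t=(\mathbb E\,p_tp_t^\top)^{1/2}$, Cauchy–Schwarz gives
$$b(X)\le\sum_j\|G_j^\top P_{t(j)+1}\|_F.\tag{6}$$

Let $\xi_t=P_t^+p_t$, where $P_t^+$ is the pseudoinverse. Then $\mathbb E\,\xi_t\xi_t^\top\preceq I$ and $\mathbb E\,p_t\xi_t^\top=P_t$. Hence
$$F_t=\mathbb E\,\xi_{t+1}\xi_t^\top\qquad\text{and}\qquad k_i=\mathbb E\,\sigma_i\xi_{t(i)}$$
satisfy $\|F_t\|\le1$ and $|k_i|\le1$. Multiplying (5) by $\xi_t^\top$ and taking expectations gives the deterministic identities
$$\begin{pmatrix}P_t\\0\end{pmatrix}=\sum_{t(i)=t}c_ik_i^\top+[A_t\ B_t]^\top P_{t+1}F_t,\qquad P_N=\sum_{t(i)=N}c_ik_i^\top.\tag{7}$$

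**Step 3: a random walk on the sphere.** Take a singular value decomposition $F_t=U\operatorname{diag}(s_k)V^\top$, and replace each $s_k$ by a random sign with mean $s_k$. This gives a random orthogonal matrix $O_t$ with $\mathbb EO_t=F_t$.

Let $\theta_0$ be uniform on the unit sphere of $\mathbb R^n$, let $\theta_0,O_0,O_1,\dots$ be independent, and put $\theta_{t+1}=O_t\theta_t$. Every $\theta_t$ is uniform on the sphere. For a unit vector $e$ and a standard Gaussian $g\in\mathbb R^n$,
$$\mathbb E|e\cdot\theta_t|=\frac{\mathbb E|g_1|}{\mathbb E|g|}\ge\sqrt{\frac2{\pi n}}.$$

For a block $j$ with $t(j)=t$, take a singular value decomposition $Y_j:=G_j^\top P_{t+1}=\sum_ks_kf_ke_k^\top$. Choose
$$v_j=\|Y_j\|_F^{-1}\sum_ks_k\operatorname{sign}(e_k\cdot\theta_{t+1})\,f_k,$$
or $v_j=0$ if $Y_j=0$. Then $|v_j|\le1$, the vector $v_j$ takes finitely many values, and
$$\mathbb E[v_j\cdot Y_j\theta_{t+1}]\ge\sqrt{2/(\pi n)}\,\|Y_j\|_F.\tag{8}$$

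Run the nonlinear policy on these disturbances. The pair $(\theta_t,z_t)$ is a function of $\theta_0,\dots,\theta_t$, so it is independent of $O_t$. Therefore
$$\mathbb E\big[(A_tx_t+B_tu_t)\cdot P_{t+1}F_t\theta_t\big]=\mathbb E\big[(x_{t+1}-w_t)\cdot P_{t+1}\theta_{t+1}\big].$$
Multiply (7) by $z_t^\top$ on the left and by $\theta_t$ on the right, take expectations, and sum over $t$. The terms $\mathbb E[x_t\cdot P_t\theta_t]$ cancel, leaving
$$\sum_t\mathbb E[w_t\cdot P_{t+1}\theta_{t+1}]=\mathbb E\sum_i(k_i\cdot\theta_{t(i)})\,y_i\le\mathbb E\sum_i|y_i|\le1.$$
By (6) and (8), the left side is at least $\sqrt{2/(\pi n)}\,b(X)$. ∎

Lemmas 8 and 9 prove Proposition 5. By scaling the outputs, the bound $1$ in its hypotheses may be replaced by any $s\ge0$, with the conclusions multiplied by $s$.

## 4. Proof of Theorem 1 and the corollaries

### Proof of Theorem 1

First let $N<\infty$. Identify an affine policy with its closed-loop map $z=\bar z+\Phi w$ on the span of $\prod_tW_t$. Here $\bar z$ is any disturbance-free trajectory of (1). Independently, $\Phi$ is the response of any linear policy for the system with $x_0=0$ and $a_t=0$.

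Take finitely many inequalities $c_i\cdot z_{t(i)}\le d_i$ that are valid on the sets $Z_t$ and that bound every coordinate. In case (c), take the $M$ given inequalities. The largest violation of inequality $i$ under disturbances in $W_t/\gamma$ is the convex function
$$g_i(\bar z,\Phi)=c_i\cdot\bar z_{t(i)}-d_i+\gamma^{-1}\sup_w|c_i\cdot(\Phi w)_{t(i)}|.$$
We claim that for every probability vector $\mu$,
$$\inf_{\bar z,\Phi}\sum_i\mu_ig_i(\bar z,\Phi)\le0.\tag{9}$$
We apply Proposition 5 to the outputs $y_i=\mu_ic_i\cdot z_{t(i)}$.

*Case (a).* By symmetry, the safe policy satisfies $|y_i|\le\mu_id_i$. Proposition 5(i) gives $S\le\gamma\sum_i\mu_id_i$. This is (9) with $\bar z=0$.

*Cases (b) and (c).* The weighted slack $\sum_i\mu_i(d_i-c_i\cdot z_{t(i)})$ is an affine function of the sequences $u$ and $w$. If it depends on $u$, then varying $\bar z$ makes the infimum in (9) equal to $-\infty$. Otherwise it equals $\bar s+\varphi(w)$, where $\bar s$ is a constant and $\varphi$ is linear.

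Let $z(w)$ be the trajectory of the safe policy, and let $s_i(w)\ge0$ be its slacks. The odd part $\frac12(z(w)-z(-w))$ is the trajectory of a policy for the system with $x_0=0$ and $a_t=0$. Its outputs satisfy
$$\sum_i|y_i|=\tfrac12\sum_i\mu_i|s_i(w)-s_i(-w)|\le\tfrac12\sum_i\mu_i\big(s_i(w)+s_i(-w)\big)=\bar s.$$
Proposition 5(ii) gives $S\le\gamma\bar s$. Every $\bar z$ has weighted slack $\bar s$, so (9) follows.

By minimax, (9) implies $\inf\max_ig_i\le0$. The sublevel sets of $\max_ig_i$ are compact, so the infimum is attained. Thus the affine policies that robustly satisfy the chosen inequalities form a nonempty compact set. By the finite intersection property, one affine policy satisfies all inequalities valid on the $Z_t$. That policy is $(1/\gamma)$-safe.

For $N=\infty$, apply the result to every finite truncation. The coefficients of $z_t$ are bounded independently of the truncation, because $Z_t$ is bounded. A diagonal subsequence converges to the required policy. ∎

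### Proof of Corollary 3

Suppose a $1$-safe policy has worst-case cost at most $J$. Add an input $r_t$ and a state $s_{t+1}=s_t+r_t$, with $s_0=0$. Impose the convex constraints
$$r_t\ge\ell_t(z_t),\qquad s_N+\ell_N(x_N)\le J,$$
together with sufficiently large bounds on $|r_t|$ and $|s_t|$. The choice $r_t=\ell_t(z_t)$ gives a $1$-safe policy for this problem, which has $n+1$ states. Theorem 1(b) gives an affine $(1/\gamma_+)$-safe policy, and its cost is at most $J$. The second inequality of the corollary is trivial. ∎

### Proof of Corollary 4

We use an averaging argument in the spirit of [21].

**Claim.** In a time-invariant symmetric problem with $N=\infty$, an affine $\rho$-safe policy with $\rho>0$ yields a linear time-invariant $\rho$-safe policy.

The odd part $z_t=\sum_{s<t}\Phi_{t,s}w_s$ of the given policy is $\rho$-safe. The maps $\Phi_{t,s}$ are uniformly bounded on the span of $W$. So along a diagonal subsequence of $L\to\infty$, the limits
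$$\Phi_k=\lim\frac1L\sum_{s<L}\Phi_{s+k,s}$$
exist for all $k\ge1$. They satisfy the linear equations of an impulse response.

Fix $w^1,\dots,w^r\in\rho W$. For every $t\ge r$ we have $\sum_{k\le r}\Phi_{t,t-k}w^k\in Z$. Averaging over $t$ gives $\sum_{k\le r}\Phi_kw^k\in Z$. This proves the claim.

Now take $Z=\{z:\|Cz\|_\infty\le g\}$ with $g>g^*$, and let $W$ be the image of the unit cube under $G$. Theorem 1(a) and the claim give $g^{\rm LTI}\le\sqrt{2\pi}\,n\,g$. Sharpness follows from Theorem 2(b). ∎

## 5. Proof of Theorem 2

Parts (a) and (b) use the same actuator. Let $\sigma$ be uniform on $\{\pm1\}^q$. There is one scalar input $u(\sigma)$ for each $\sigma$, and the inputs act through
$$e=\mathbb E_\sigma[u(\sigma)\,\sigma]\in\mathbb R^q.$$
This actuator has two properties.

- **(A1)** Every coordinate of $e$ has absolute value at most $\mathbb E_\sigma|u(\sigma)|$.
- **(A2)** Every $e\in\mathbb R^q$ is produced by some $u$ with $\|u\|_\infty\le\sqrt3\,|e|$.

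For (A2), note that the image of the unit cube has support function $a\mapsto\mathbb E|a\cdot\sigma|$. This is at least $|a|/\sqrt3$, by Hölder's inequality and $\mathbb E(a\cdot\sigma)^4\le3|a|^4$. Only fourth moments are used, so a 4-wise independent family of $O(q^2)$ sign vectors works equally well [23].

In both examples a linear controller must pay separately for every time scale. A nonlinear controller can postpone slow corrections until the fast ones are small. The scheduling rule is a stopping-time device familiar from dyadic harmonic analysis.

### Part (a)

Let $d=\min\{n,\lfloor\log_2N\rfloor\}$, $r=\lfloor n/d\rfloor$ and $q=dr$. We use $q$ states and $2^d$ steps, and pad with trivial states and steps.

**The system.** The disturbance is $\omega_t\in[-1,1]^r$. Split each dyadic time interval $I$ into its halves $I_L$ and $I_R$. There is one state $x^{l,k}$ for each $1\le l\le d$ and $1\le k\le r$. If $I$ is the dyadic interval of length $2^l$ containing $t$, then
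$$x^{l,k}_{t+1}=x^{l,k}_t+\mathbf 1_{t=\min I}\;g^{l,k}_t+\mathbf 1_{t\in I_L}\,\omega^k_t-\mathbf 1_{t\in I_R}\,e^{l,k}_t ,$$
where $g_t$ is a further input. The constraints are
$$|u_t(\sigma)|\le1,\qquad |g_t^{l,k}|\le2^d,\qquad |x_t^{l,k}|\le2^d,\qquad x_t^{l,k}=0\ \text{ whenever } 2^l\mid t.$$
Every time except the last lies in some left half, so the state history reveals $\omega_t$ at those times.

**Affine policies.** Take an affine $\rho$-safe policy with $\rho>0$. Let $m_{tsk}(\sigma)$ be the coefficient of $\omega_s^k$ in $u_t(\sigma)$. The input constraints give
$$\sum_{t,s,k}\mathbb E_\sigma|m_{tsk}|\le2^d/\rho.$$

Let $s\in I_L$. The input $g$ at time $\min I$ does not depend on $\omega_s$, and the state must vanish at both ends of $I$. So (A1) gives $\sum_{t\in I_R}\mathbb E_\sigma|m_{tsk}|\ge1$.

For fixed $s$, these intervals $I_R$ are disjoint. There are $d\,2^{d-1}$ pairs $(s,I)$ with $s\in I_L$. Hence $rd\,2^{d-1}\le2^d/\rho$, and so $\rho^{\rm aff}\le2/(rd)$.

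**A nonlinear policy.** Fix $k$ and drop it from the notation. Let $\bar\omega_I$ be the average of $\omega$ over $I$. Define predictions by $\pi_I=0$ at the root, and
$$\pi_{I_L}=\pi_I,\qquad\pi_{I_R}=\bar\omega_{I_L}.$$
At time $\min I$ apply $g=-|I_L|\pi_I$. During $I_R$ the controller must then deliver $\sum_{t\in I_R}e_t=|I_R|\,\delta_I$, where
$$\delta_I=\bar\omega_{I_L}-\pi_I\in[-2,2].$$

We claim that, with $J$ ranging over dyadic intervals of length at least $2$,
$$D:=\frac1{|I|}\sum_{J\subseteq I}|J|\,\delta_J^2\le33.\tag{10}$$
Put $h_J=\bar\omega_{J_L}-\bar\omega_J$ and $\epsilon_J=\bar\omega_J-\pi_J$. Orthogonality of the Haar functions gives $\sum_{J\subseteq I}|J|h_J^2\le|I|$. Moreover,
$$\delta_J=\epsilon_J+h_J,\qquad\epsilon_{J_L}=\delta_J,\qquad\epsilon_{J_R}=-2h_J,\qquad|\epsilon_I|\le2.$$
Thus $|I|^{-1}\sum_{J\subseteq I}|J|\epsilon_J^2\le4+D/2+2$. The triangle inequality gives $\sqrt D\le\sqrt{6+D/2}+1$. Therefore $\sqrt D\le2+\sqrt{14}$, which proves (10).

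Call $t\in I_R$ *good for $I$* if
$$\sum_{J\subseteq I_R,\ t\in J_R}\delta_J^2\le33.$$
This can be decided at time $t$. By (10), the sum has average at most $33/2$ over $I_R$. So at least half of the times in $I_R$ are good.

Apply $e_t=2\delta_I$ at good times until the required total is reached, reducing the last payment if necessary. At other times apply $0$. The constraints on $x$ and $g$ then hold.

At any time, consider the largest interval that is paying. The time is good for it, so the squared payments of all levels sum to at most $4(4+33)=148$. Summing over $k$ gives $|e_t|^2\le148r$. By (A2) we can take $\|u_t\|_\infty\le22\sqrt r$.

Scaling the policy gives $\rho^*\ge1/(22\sqrt r)$. Since $r\ge n/(2d)$,
$$\rho^*/\rho^{\rm aff}\ge d\sqrt r/44\ge\sqrt{nd}/63.\qquad∎$$

### Part (b)

**The system.** Let $q=\lfloor n/2\rfloor$. For $1\le k\le q$ put $\tau_k=(2q)^k$ and $\varepsilon_k=(2q)^{-k-1}$. With a scalar disturbance $\omega_t\in[-1,1]$ and further inputs $a^k,b^k$, let
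$$\xi^k_{t+1}=\xi^k_t+\varepsilon_k(\xi^k_t+\omega_t-e^k_t+a^k_t),\qquad\eta^k_{t+1}=\eta^k_t+2\varepsilon_k(\eta^k_t-e^k_t+b^k_t).$$
The constraints are $|\xi^k|,|\eta^k|,|u(\sigma)|\le1$ and $|a^k|,|b^k|\le1/q$.

**Affine policies.** By the averaging claim in Section 4, it suffices to consider a linear time-invariant $\rho$-safe policy. Consider its response to a unit impulse at time $0$. The states are bounded, and
$$\sum_t|u_t(\sigma)|\le\frac1\rho,\qquad\sum_t|a_t^k|\le\frac1{q\rho},\qquad\sum_t|b_t^k|\le\frac1{q\rho}.$$
Put $\lambda_k=(1+\varepsilon_k)^{-1}$ and $\mu_k=(1+2\varepsilon_k)^{-1}$. Boundedness of the unstable states forces
$$\sum_t\lambda_k^t(e_t^k-a_t^k)=1,\qquad\sum_t\mu_k^t(e_t^k-b_t^k)=0.$$
Subtracting these and using (A1),
$$1\le\sum_t(\lambda_k^t-\mu_k^t)\,\mathbb E_\sigma|u_t(\sigma)|+\frac2{q\rho}.$$
Since $\mu_k\le\lambda_k\le\mu_{k+1}$, we have $\sum_k(\lambda_k^t-\mu_k^t)\le1$. Summing over $k$ gives $q\le3/\rho$. So $\rho^{\rm aff}\le3/q$.

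**A reference trajectory.** Fix $k$ and drop it from the notation. Let $(\nabla f)_t=(f_{t+1}-f_t)/\varepsilon$. Let $L$ be the filter
$$(Lf)_{t+1}=(1-\varepsilon)(Lf)_t+\varepsilon f_t,\qquad(Lf)_0=0.$$
Then $\nabla L=1-L$. The impulse response of $L$ is a probability distribution with mean $1/\varepsilon$. Put
$$\bar e=8L(1-L)(3L-1)\omega,\qquad\bar\xi=L(1+10L-12L^2)\omega,\qquad\bar\eta=16L^2(1-L)\omega.$$
Direct expansion gives
$$\nabla\bar\xi=\bar\xi+\omega-\bar e,\qquad\nabla\bar\eta=2(\bar\eta-\bar e).$$
Also $|\bar\xi|\le23$, $|\bar\eta|\le32$, $|\bar e|\le64$ and $|\nabla\bar e|\le128$.

We claim that every interval $I$ of length $\tau_k$ satisfies
$$\sum_{l<k}\sum_{t\in I}(\bar e^{\,l}_t)^2\le C_0\tau_k,\tag{11}$$
where $C_0$ is an absolute constant. Split $\omega$ into its part on $I$ and its part before $I$.

For the part on $I$, let $|\zeta|=1$ and $s_l=(\zeta-1)/\varepsilon_l$. The transfer function of $L$ in channel $l$ is $1/(1+s_l)$, and $|1+s_l|^2=1+(1-\varepsilon_l)|s_l|^2$. So the transfer function from $\omega$ to $\bar e^{\,l}$ has modulus at most $32\min\{|s_l|,2/|s_l|\}$. The $|s_l|$ form a geometric progression of ratio at least $2$, so the squared moduli have a bounded sum. Plancherel's theorem bounds this part by $O(\tau_k)$.

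For the earlier part, the impulse response $(E_j)$ of $-8L+32L^2-24L^3$ satisfies $\sum_j|E_j|\le64$ and $\sum_jj|E_j|\le144/\varepsilon_l$. The contribution at time $\min I+i$ is at most $\sum_{j>i}|E_j|$. Its sum of squares is therefore at most $64\cdot144/\varepsilon_l$. Since $\sum_{l<k}1/\varepsilon_l\le2\tau_k$, this proves (11).

**The nonlinear policy.** For channel $k$, divide time into consecutive frames of length $\tau_k$. Let $d_t^k$ be the value of $\bar e^{\,k}$ at the start of the current frame. Then
$$|d_t^k-\bar e_t^{\,k}|\le128\,\varepsilon_k\tau_k=64/q.$$
By (11), the quantity $\sum_{l<k}(d_t^l)^2$ has average at most an absolute constant $C_1$ over each frame of channel $k$. So it is at most $2C_1$ at half or more of the times in the frame.

Put $e_t^k=2d_t^k$ at the first $\tau_k/2$ such times, and $e_t^k=0$ otherwise. This rule is causal. Considering the largest active $k$ gives $|e_t|^2\le4(64^2+2C_1)$. By (A2), we can take $\|u_t\|_\infty=O(1)$.

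Let $\Sigma_t^k=\sum_{s<t}(e_s^k-d_s^k)$. This vanishes at frame boundaries, so $\varepsilon_k|\Sigma_t^k|\le32/q$. In each channel choose
$$a=\varepsilon\Sigma+d-\bar e,\qquad b=2\varepsilon\Sigma+d-\bar e.$$
Then $|a|,|b|\le128/q$. Substitution shows that the states are
$$\xi=\bar\xi-\varepsilon\Sigma,\qquad\eta=\bar\eta-2\varepsilon\Sigma,$$
which are $O(1)$.

All constraints therefore hold up to an absolute factor. By scaling, $\rho^*$ is at least an absolute positive constant, while $\rho^{\rm aff}\le3/q$. ∎

### Part (c)

Let $x_1=w_0$ with $W_0=[-1,1]^n$, and require $x_1\in[-1,1]^n$. The input $u_1$ must be a probability vector on $\{\pm1\}^n$. Let $x_2=x_1-\sum_\sigma u_1(\sigma)\sigma$, and require $x_2=0$. Clearly $\rho^*=1$.

Suppose $u_1(\sigma)=a(\sigma)+m(\sigma)\cdot w_0$ is $\rho$-safe with $\rho>0$. Then
$$\rho\|m(\sigma)\|_1\le a(\sigma),\qquad\sum_\sigma a(\sigma)=1,\qquad\sum_\sigma\sigma\,m(\sigma)^\top=I.$$
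Taking the trace gives $n\le\sum_\sigma\|m(\sigma)\|_1\le1/\rho$. ∎

## 6. Nonlinear plants

We return to the setting of [1]:
$$x_{t+1}=f_t(x_t,u_t)+w_t,\qquad0\le t<N<\infty,$$
with $W_t$ as in (2) and convex costs $\ell_t$.

**Theorem 10.** Suppose some policy is $1$-safe for this plant and has worst-case cost at most $J$.

(a) *Small linearization error.* Let the $Z_t$ be compact and convex, and let $\theta=1/(2\gamma_++2)$. Suppose that affine maps $\hat f_t$ satisfy
$$f_t(z)-\hat f_t(z)\in\theta W_t\qquad\text{for all }z\in Z_t.$$
Consider the convex problem of finding an affine $\frac{1-\theta}{\gamma_+}$-safe policy of cost at most $J$ for the model $x_{t+1}=\hat f_t(z_t)+\hat w_t$. This problem is feasible. Any solution, driven by the residuals $\hat w_t=x_{t+1}-\hat f_t(z_t)$, is $\frac1{2\gamma_+}$-safe for the nonlinear plant and has cost at most $J$.

(b) *Convex monotone plants.* Let the constraints be $u_t\in U_t$ and $h_t(z_t)\le0$, with $U_t$ compact and convex. Suppose that all components of $f_t$, $h_t$ and $\ell_t$ are finite, convex, and nondecreasing in $x$. Then a convex program yields a policy affine in $w$ that is $(1/\gamma_+)$-safe and has cost at most $J$.

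*Proof.* (a) Given $\hat w_t\in(1-\theta)W_t$, feed the given policy with
$$w_t=\hat w_t-\big(f_t(z_t)-\hat f_t(z_t)\big).$$
By induction, $z_t\in Z_t$, $w_t\in W_t$, and the model and the plant have the same trajectory. So the model has a $(1-\theta)$-safe policy of cost at most $J$. The proof of Corollary 3 gives the required affine policy.

Now apply any such affine policy to the plant, with $w_t\in W_t/(2\gamma_+)$. If $z_t\in Z_t$, then the residual lies in
$$\Big(\theta+\frac1{2\gamma_+}\Big)W_t=\frac{1-\theta}{\gamma_+}W_t.$$
By induction, the plant trajectory is one of the model's admissible trajectories. It therefore satisfies the constraints and the cost bound.

(b) We use the standard relaxation for convex monotone systems [22]. Consider the linear system $\chi_{t+1}=g_t+w_t$ with $\chi_0=x_0$ and inputs $(u_t,g_t)$. Impose the convex constraint $g_t\ge f_t(\chi_t,u_t)$. Use the original constraints and costs with $\chi$ in place of $x$, and add sufficiently large bounding boxes.

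The given policy, with $g_t=f_t(\chi_t,u_t)$, is $1$-safe for this system. So there is an affine $(1/\gamma_+)$-safe policy of cost at most $J$, and such policies form a convex set. Apply its inputs $u_t$ to the plant. Monotonicity gives $x_t\le\chi_t$ by induction, so the constraints and the cost bound carry over. ∎

To interpret (a), let $\hat f_t$ be the linearization along a seed trajectory. Suppose that the Jacobian of $f_t$ is $\Lambda$-Lipschitz, that $W_t$ contains a ball of radius $r$, and that $Z_t$ is cut down to a trust region of radius $D$ around the seed. The error hypothesis then holds if
$$\Lambda D^2\le r/(\gamma_++1).$$
Under this condition, one convexified subproblem competes with every feedback policy that stays in the trust region. For tubes of radius $D=O(r)$ the condition holds for all small $r$, uniformly in the horizon.

Some hypothesis of this kind is necessary. Consider the componentwise convex plant
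$$x^1_{t+1}=w_t,\qquad x^2_{t+1}=(x^1_t)^2-u_t,$$
with $x_0=0$, $N=2$, $|w_t|\le1$ and constraints $|x_t^1|,|u_t|\le1$, $|x_t^2|\le\epsilon$. The law $u_t=(x_t^1)^2$ is $1$-safe. Any affine function differs from $w^2$ by at least $\rho^2/2$ somewhere on $[-\rho,\rho]$, so $\rho^{\rm aff}\le\sqrt{2\epsilon}$.

## 7. What remains open

For symmetric problems with disturbance sets of the form (2), the order of the loss is determined for all $n$ and $N$. For general convex constraints it lies between $n$ and $O\big(n\sqrt{\min\{n,\log N\}}\big)$, and I do not know whether $O(n)$ always holds. I also do not know whether the factor from John's theorem is needed for general disturbance sets.

## References

1. Y. Lishkova, M. Cannon. A successive convexification approach for robust receding horizon control. arXiv:2302.07744.
2. P. Scokaert, D. Mayne. Min-max feedback model predictive control for constrained linear systems. *IEEE Trans. Automat. Control* 43 (1998).
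3. J. Buerger, M. Cannon. Robust adaptive NMPC using ellipsoidal tubes. arXiv:2603.05029.
4. F. Badalamenti, J. Borja-Conde, F. Fele, T. Alamo, D. Limon. Configuration-constrained tube MPC for difference-of-convex nonlinear systems. arXiv:2609.07809.
5. A. Ben-Tal, A. Goryashko, E. Guslitzer, A. Nemirovski. Adjustable robust solutions of uncertain linear programs. *Math. Program.* 99 (2004).
6. P. Goulart, E. Kerrigan, J. Maciejowski. Optimization over state feedback policies for robust control with constraints. *Automatica* 42 (2006).
7. D. Bertsimas, D. Iancu, P. Parrilo. Optimality of affine policies in multistage robust optimization. *Math. Oper. Res.* 35 (2010).
8. D. Iancu, M. Sharma, M. Sviridenko. Supermodularity and affine policies in dynamic robust optimization. *Oper. Res.* 61 (2013).
9. K. Murthy, D. Padmanabhan. Optimality of affine policies in distributionally robust constrained linear control. arXiv:2612.05120.
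10. D. Bertsimas, V. Goyal. On the power and limitations of affine policies in two-stage adaptive optimization. *Math. Program.* 134 (2012).
11. S. Thomä, G. Walther, M. Schiffer. Designing tractable piecewise affine policies for multi-stage adjustable robust optimization. arXiv:2207.00403.
12. D. Bertsimas, V. Goyal, X. A. Sun. A geometric characterization of the power of finite adaptability in multistage stochastic and adaptive optimization. *Math. Oper. Res.* 36 (2011).
13. A. Kulmburg, L. Schäfer, M. Althoff. Approximability of the containment problem for zonotopes and ellipsotopes. arXiv:2404.11185.
14. M. Hadjiyiannis, P. Goulart, D. Kuhn. An efficient method to estimate the suboptimality of affine controllers. *IEEE Trans. Automat. Control* 56 (2011).
15. T. Summers, P. Goulart. Performance bounds for constrained linear min-max control. arXiv:1307.2087.
16. M. Dahleh, J. Shamma. Rejection of persistent bounded disturbances: nonlinear controllers. *Systems Control Lett.* 18 (1992).
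17. A. Stoorvogel. Nonlinear $L_1$ optimal controllers for linear systems. *IEEE Trans. Automat. Control* 40 (1995).
18. S. Boyd, J. Doyle. Comparison of peak and RMS gains for discrete-time systems. *Systems Control Lett.* 9 (1987).
19. Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9 (1998).
20. T. Başar, P. Bernhard. *$H^\infty$-Optimal Control and Related Minimax Design Problems.* Birkhäuser, 1995.
21. J. Shamma, M. Dahleh. Time-varying versus time-invariant compensation for rejection of persistent bounded disturbances and robust stabilization. *IEEE Trans. Automat. Control* 36 (1991).
22. A. Rantzer, B. Bernhardsson. Control of convex-monotone systems. *Proc. IEEE CDC* (2014).
23. N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7 (1986).
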